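# DISTRIBUTION-FREE DIVIDEND AND RISK CONTROL FOR A FINANCIAL CORPORATION

Claude

*Autonomous unpublished manuscript*

We consider a corporation that selects its business activity and its dividend rate knowing the mean and the variance of its cash flow, but not its distribution. Apart from a Brownian component, which may be absent, the noise is an arbitrary martingale. We determine the largest expected present value of dividends that can be guaranteed. For every compact menu of decisions, the worst noise is a single loss equal to the whole current reserve, and the nonlocal equation of the game reduces to an ordinary differential equation. Under the constraints of Choulli, Taksar and Zhou, a threshold policy is optimal for all parameter values. Without a Brownian component, the policy below the threshold is found in closed form. For a small discount rate $\gamma$ and a cap above the profit rate, the threshold is of order $\gamma^{-2/3}$, whereas the logarithmic threshold of the diffusion model can lose almost the entire value.

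*AMS subject classifications.* 91G05, 93E20, 60G44.

*Key words and phrases.* Dividend distribution, business constraints, risk control, moment uncertainty, martingale inequality, HJB equation.

**1. Introduction.** Much of the theory of dividend and risk control describes the reserve of a company by a controlled Brownian motion (see [2, 11, 15]). Choulli, Taksar and Zhou [7] solved such a model with a debt liability, bounds on the business activity and a cap on the dividend rate. They found that dividends follow a threshold rule, that risk grows with the reserve and that some activities are never used.

These models require only the mean and the variance of each activity, which is often all that is known. Real reserves, however, jump. One would like to know which of the conclusions follow from the two moments and which follow from the Gaussian assumption.

Earlier work approaches this question in three ways. If the law of the jumps is known, the optimal policy may have several bands [3], and simple policies are optimal under shape conditions on that law [12, 13]. If claims are small and frequent, Bäuerle [4] proved that the diffusion policy is asymptotically optimal, and Cohen and Young [8] obtained a rate of convergence in the absence of risk control. Finally, one can guard against distortions of the drift of a Brownian model [6]. None of these results says what a company can secure when the law is unknown and the jumps need not be small.

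In this article we answer that question exactly. The company plays against all martingales whose conditional variance obeys a given bound. No independence, Markov property or higher moment is assumed. We prove that the guaranteed value solves

$$\max_k\Big(\tfrac12 sV''+\nu V'+q\,\frac{xV'-V}{x^2}-\gamma V+r\Big)=0,$$

where a decision $k$ has drift $\nu$, Brownian variance $s$, unspecified variance $q$ and reward rate $r$. The menu of decisions may be any compact set. The equation of [7] corresponds to $q=0$. The key fact is that $V(x)/x$ is convex for every menu, although $V$ need not be concave.

We then apply this result to the constraints of [7]. The threshold form of the dividend policy survives, and so does the activity chosen near bankruptcy. When only the two moments are known, the size of the threshold, the monotonicity of risk and the redundancy of low activities do not.

The closest precedent is the inequality of Dubins and Savage [10], which gives the worst ruin probability of an uncontrolled martingale with drift. Optimization against all laws with two given moments goes back to Scarf [16], and bounding a payoff by a tangent parabola is the classical tool for it. Worst cases that jump to zero also occur in the inventory model of Xin and Goldberg [17]. Uncertain jump laws appear in the portfolio problem of Neufeld and Nutz [14], which has no absorbing boundary. Our convexity proof adapts the envelope method of Alvarez, Lasry and Lions [1].

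Section 2 formulates the problem, states the main theorem and proves an upper bound. Section 3 solves the Hamilton–Jacobi–Bellman (HJB) equation and establishes the convexity. Section 4 constructs the optimal policies and compares them with those of the diffusion model. Section 5 interprets the results.

**2. Mathematical model.** Let $K\subset\mathbb R\times[0,\infty)^3$ be a compact set of decisions $k=(\nu,s,q,r)$, with $s+q>0$ on $K$. We assume one of the following:

(G) $s>0$ on $K$ (a Gaussian component is present);

(F) $s=0$ on $K$ (the model is distribution-free).

A *policy* $\pi$ consists of a mesh $\Delta\in(0,1]$ and Borel rules that select, at each time $n\Delta$, a decision for the interval $(n\Delta,(n+1)\Delta]$ from the past path of the reserve. The company chooses the mesh. As usual in differential games, sampling ensures that the closed loop is well defined against every opponent.

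A *scenario* for $\pi$ is a filtered probability space with a Brownian motion $W$ and a càdlàg square integrable martingale $Z$, $Z_0=0$, such that

$$R_t=x+\int_0^t\nu_u\,du+\int_0^t\sqrt{s_u}\,dW_u+Z_t,\qquad \langle Z,W\rangle=0,\qquad d\langle Z\rangle_t\le q_t\,dt \tag{2.1}$$

up to the time of bankruptcy $\tau=\inf\{t:R_t\le0\}$. Here $(\nu_t,s_t,q_t,r_t)$ is the decision prescribed by $\pi$. For a discount rate $\gamma>0$, the performance functional and the *guaranteed value* are

$$J_x(\pi,Z)=E\int_0^\tau e^{-\gamma t}r_t\,dt,\qquad v(x)=\sup_\pi\inf_Z J_x(\pi,Z). \tag{2.2}$$

Our main example is

$$\nu=a\mu-\delta-c,\quad s=a^2\sigma^2,\quad q=a^2\eta^2,\quad r=c,\qquad \alpha\le a\le\beta,\quad 0\le c\le M, \tag{2.3}$$

where $\mu>0$, $\delta\ge0$, $0<\alpha\le\beta<\infty$, $0<M<\infty$ and $\sigma^2+\eta^2>0$. It covers

$$dR_t=(a_t\mu-\delta-c_t)\,dt+a_t\sigma\,dW_t+a_t\eta\,dN_t$$

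for every martingale $N$ orthogonal to $W$ with $d\langle N\rangle_t\le dt$. In particular, $N$ may be any centered Lévy process of unit variance that is independent of $W$. For $\eta=0$ this is the model of [7]. Other choices of $K$ describe reinsurance treaties, portfolios of several lines, or a utility of the dividend rate.

Dynamic programming for (2.2) involves an infimum over all jump measures. We shall replace it by the operator

$$L^kV=\tfrac12sV''+\nu V'+q\,\frac{xV'-V}{x^2}-\gamma V$$

and the HJB equation

$$\max_{k\in K}\big(L^kV(x)+r\big)=0\quad(x>0),\qquad V(0+)=0. \tag{2.4}$$

A *solution* is a bounded function $V\ge0$ with the following regularity. Under (G) it is twice continuously differentiable. Under (F) it is locally Lipschitz, has one-sided derivatives everywhere and satisfies (2.4) with each of them. We set $V=0$ on $(-\infty,0]$.

The operator $L^k$ belongs to the *total-loss scenario*, in which the reserve follows

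$$d\xi_t=(\nu_t+q_t/\xi_t)\,dt+\sqrt{s_t}\,dW_t,\qquad \xi_0=x, \tag{2.5}$$

and jumps to $0$ with intensity $q_t/\xi_t^2$. For a given policy it is constructed interval by interval, with an independent exponential variable triggering the jump. The term $q_t/\xi_t$ compensates the jump, so $Z$ is a purely discontinuous martingale with $d\langle Z\rangle_t=q_t\,dt$ before $\tau$. If $\xi$ approaches $0$ continuously, we stop at $\tau_n=\inf\{t:R_t\le1/n\}$ and pass to the limit in $L^2$.

THEOREM 2.1. *Assume* (G) *or* (F).

(i) *The guaranteed value $v$ is the smallest solution of* (2.4), *and under* (G) *it is the only one. The function $v(x)/x$ is convex and nonincreasing.*

(ii) *No policy earns more than $v(x)$ in its total-loss scenario.*

(iii) *Let $k^*(x)$ be a Borel maximizer in* (2.4) *for $V=v$, computed with the right derivative. Let $\pi^\Delta$ select $k^*(R_{n\Delta})$ at time $n\Delta$. Then $\inf_ZJ_x(\pi^\Delta,Z)\to v(x)$ as $\Delta\to0$, uniformly in $x$.*

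(iv) *Under* (F),

$$v(x)=\sup_{k(\cdot)}\int_0^\infty r_t\exp\Big(-\gamma t-\int_0^t\frac{q_u}{\xi_u^2}\,du\Big)dt,\qquad \dot\xi=\nu+\frac q\xi,\quad\xi_0=x, \tag{2.6}$$

*where the supremum is over deterministic measurable controls.*

We call the feedback $k^*$ *optimal*. The proof of Theorem 2.1 is completed in Section 4. We begin with the upper bound.

THEOREM 2.2. *Let $V$ be a solution of* (2.4). *Every policy earns at most $V(x)$ in its total-loss scenario. Under* (F), *the supremum in* (2.6) *is also at most $V(x)$.*

PROOF. Assume (G). By Itô's formula, up to $\tau_n$ the process

$$e^{-\gamma t}V(R_t)+\int_0^te^{-\gamma u}r_u\,du$$

has drift $e^{-\gamma t}(L^{k_t}V+r_t)\le0$. It is nonnegative, so the expected reward up to $\tau_n$ is at most $V(x)$. Let $n\to\infty$.

Assume (F). For any measurable control, $\xi$ stays away from $0$, because $q$ is bounded below. The function $V(\xi_t)$ is locally Lipschitz, and for almost every $t$ its derivative is $\dot\xi_t$ times a one-sided derivative of $V$. Let $D_t$ be the exponential in (2.6). Then (2.4) gives $\frac d{dt}[D_tV(\xi_t)]\le-D_tr_t$, and integration bounds the integral in (2.6) by $V(x)$. In the total-loss scenario of a policy, the decisions made before the jump are deterministic, so the return is such an integral. □

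**3. A solution to the HJB equation.** Below, $C$ denotes constants that depend only on $K$ and $\gamma$. Fix $\Lambda>\max_K|\nu|/\gamma$, so that

$$L^k(x+\Lambda)=\nu-q\Lambda/x^2-\gamma(x+\Lambda)<0. \tag{3.1}$$

The coefficient of $w$ in $L^kw$ is negative. Hence $L^kw<0$ at every positive local maximum of a smooth function $w$. We also use the identity

$$\frac{xw'-w}{x^2}=\frac1{x^2}\int_0^xy\,w''(y)\,dy, \tag{3.2}$$

which holds whenever $xw'-w\to0$ at the origin.

3.1. *Case of $s>0$.*

PROPOSITION 3.1. *Under* (G), *equation* (2.4) *has exactly one solution. It satisfies $V\le C_0(1-e^{-\lambda x})$, where $C_0$ and $\lambda$ depend only on $\gamma$, upper bounds for $|\nu|$ and $r$, and a positive lower bound for $s+q$.*

PROOF. Choose $\lambda>0$ with $\frac12(s+q)\lambda\ge\nu+1$ on $K$, and put $w=1-e^{-\lambda x}$. Since $w''$ is increasing, (3.2) is at most $\frac12w''(x)$. Therefore

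$$L^kw\le-\lambda e^{-\lambda x}-\gamma w\le-\min(\lambda,\gamma).$$

With $C_0=\max_Kr/\min(\lambda,\gamma)$, the function $C_0w$ is an upper solution, and $0$ is a lower solution.

On $[1/n,n]$ the equation has the form $V''=F(x,V,V')$, where $F$ is continuous and Lipschitz in $(V,V')$. For such an equation, ordered lower and upper solutions enclose a solution with any boundary values lying between them [9]. Take zero boundary values. The mean value theorem and Gronwall's inequality bound the first two derivatives on compact intervals, uniformly in $n$. A subsequence therefore converges to a solution of (2.4).

Let $V_1$ and $V_2$ be two solutions. Suppose that $V_1-V_2-\varepsilon(x+\Lambda)$ is positive somewhere. Then it has a positive maximum. At that point, apply $L^k$ with $k$ the maximizer for $V_1$. The result is positive by (2.4) and (3.1), which is impossible. Letting $\varepsilon\to0$ gives $V_1\le V_2$, and uniqueness follows by symmetry. □

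The next theorem is the central step. It rests on the observation that, for a parabola $Q(x)=Ax-Bx^2$ through the origin with $B\ge0$,

$$L^kQ(x)=-(s+q)B+\nu(A-2Bx)-\gamma(Ax-Bx^2)\quad\text{is convex in }x. \tag{3.3}$$

THEOREM 3.2. *Under* (G), *the function $U(x)=V(x)/x$ is convex and nonincreasing.*

PROOF. Fix $\varepsilon>0$. Let

$$f(x)=\frac{V(x)+\varepsilon(x+\Lambda)}x,$$

and let $f_*$ be the greatest convex minorant of $f$ on $(0,\infty)$. We have $\varepsilon+\varepsilon\Lambda/x\le f_*\le f$, and $f\to\varepsilon$ at infinity. Thus $f_*$ is strictly decreasing. On each component of $\{f_*<f\}$ it is affine. The lower bound on $f_*$ shows that each such component is an interval $(y_1,y_2)$ with $0<y_1<y_2<\infty$.

We claim that $V\le xf_*$. Otherwise $V-xf_*$, which is negative near $0$ and near infinity, has a positive maximum at some $y$. Then $f(y)>f_*(y)$, so $y$ lies in a component $(y_1,y_2)$. On this component $xf_*$ equals a parabola $Q(x)=Ax-Bx^2$ with $B>0$.

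The line $A-Bx$ supports $f_*$. Hence $V+\varepsilon(x+\Lambda)-Q$ is nonnegative on $(0,\infty)$ and vanishes at $y_1$ and $y_2$. By (2.4) and (3.1), for every $k$,

$$L^kQ(y_i)+r\le L^kV(y_i)+r+\varepsilon L^k(x+\Lambda)\big|_{x=y_i}<0,\qquad i=1,2.$$

By (3.3), $L^kQ(y)+r<0$ as well. Since $V-Q$ has a positive local maximum at $y$, we also have $L^k(V-Q)(y)<0$. Thus $L^kV(y)+r<0$ for every $k$, which contradicts (2.4).

We have shown that $U\le f_*\le U+\varepsilon(1+\Lambda/x)$. Let $\varepsilon\to0$. □

3.2. *Case of $s=0$.*

PROPOSITION 3.3. *Under* (F), *equation* (2.4) *has a solution $V\le C_0(1-e^{-\lambda x})$ for which $U(x)=V(x)/x$ is convex and nonincreasing.*

PROOF. Replace $s$ by $\varepsilon>0$ throughout $K$, and let $V_\varepsilon=xU_\varepsilon$ be the resulting solution. The constants $C_0$ and $\lambda$ can be taken independent of $\varepsilon$. The functions $U_\varepsilon$ are convex, nonincreasing and bounded by $C_0\lambda$. Along a subsequence they converge locally uniformly to a function $U$ with the same properties. Their derivatives converge almost everywhere and are locally uniformly bounded.

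The term $\frac12\varepsilon V_\varepsilon''$ does not depend on $k$ and tends to $0$ in the sense of distributions. Hence $V=xU$ satisfies (2.4) almost everywhere. Each one-sided derivative of a convex function is the limit of its derivatives from that side. The equation therefore holds everywhere with either one-sided derivative. □

3.3. *The supporting parabola.* From now on $V=xU$ is the solution just constructed. Put

$$p(x)=V'(x+),\qquad B(x)=-U'(x+)=\frac{V(x)-xp(x)}{x^2}.$$

PROPOSITION 3.4. *The functions $p$ and $B$ are bounded, and $B\ge0$. For all $x>0$ and $y\in\mathbb R$,*

$$V(y)\ge Q_x(y):=V(x)+p(x)(y-x)-B(x)(y-x)^2, \tag{3.4}$$

*with equality at $y=0$. Under* (G), *the functions $V$, $V'$, $V''$ and $B$ are bounded and uniformly continuous on $(0,\infty)$.*

PROOF. We have $Q_x(y)=y[U(x)-B(x)(y-x)]$. For $y>0$ the bracket is at most $U(y)$, by convexity. For $y\le0$ it is nonnegative. This proves (3.4).

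Convexity also gives $0\le xB(x)\le U(0+)\le C_0\lambda$, so $p=U-xB$ is bounded. For the maximizing decision,

$$\tfrac12sV''-qB=\gamma V-\nu p-r,$$

and the right-hand side is bounded. Under (F), this bounds $B$. Under (G), it gives $V''\ge-C$. Then (3.2) bounds $B$, and the equation in turn bounds $V''$.

Under (G), it follows that $V$ and $V'$ are Lipschitz. The function $B$ is continuous, monotone and bounded, hence uniformly continuous. Finally, (2.4) expresses $V''$ as a Lipschitz function of $(V,V',B)$. □

Inequality (3.4) says that, per unit of variance, no jump in either direction does more harm than the jump to $0$.

**4. Optimal policies.** Let $k^*$ be a Borel maximizer in (2.4) for $V$, computed with the right derivative. Let $\pi^\Delta$ be its sampled version.

THEOREM 4.1. *There is a function $\omega$ with $\omega(0+)=0$ such that*

$$J_x(\pi^\Delta,Z)\ge V(x)-\omega(\Delta)$$

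*for every $x>0$ and every scenario. Under* (F) *one can take $\omega(\Delta)=C\sqrt\Delta$.*

PROOF. Let $[t]$ be the last sampling time before $t$. In every scenario,

$$E\big(|R_t-R_{[t]}|\mathbf 1_{\{t<\tau\}}\big)\le C\sqrt\Delta. \tag{4.1}$$

Assume (G). Apply Itô's formula to $e^{-\gamma t}V(R_t)$ up to $\theta=\tau_n\wedge T$. This is legitimate because $R_{t-}\ge1/n$ up to that time, and the last jump enters only through the actual increment of $V$. The second-order terms due to $Z$ are

$$\tfrac12V''(R_{t-})\,d\langle Z^c\rangle_t\qquad\text{and}\qquad V(R_t)-V(R_{t-})-V'(R_{t-})(Z_t-Z_{t-}).$$

By (3.4), which also implies $V''\ge-2B$, their sum is at least $-B(R_{t-})\,d[Z]_t$. After taking expectations, this can be replaced by the lower bound $-B(R_t)q_t\,dt$. The stochastic integrals are martingales, since $V'$ is bounded. Therefore

$$V(x)\le E\,e^{-\gamma\theta}V(R_\theta)+E\int_0^\theta e^{-\gamma t}r_t\,dt-E\int_0^\theta e^{-\gamma t}\big(L^{k_t}V(R_t)+r_t\big)\,dt.$$

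The first term on the right vanishes as $T,n\to\infty$. The last integrand would be zero if $R_t$ were replaced by $R_{[t]}$. By Proposition 3.4, it is bounded in absolute value by $e^{-\gamma t}\omega_0(|R_t-R_{[t]}|)$ for a concave modulus of continuity $\omega_0$. The claim follows from (4.1) and Jensen's inequality.

Assume (F). Condition on the past at a sampling time $t_0<\tau$. Write $y=R_{t_0}$, $k^*(y)=(\nu,0,q,r)$ and $\theta=\tau\wedge(t_0+\Delta)$. Itô's formula for the polynomial $Q=Q_y$ gives

$$E\,e^{-\gamma\theta}Q(R_\theta)\ge e^{-\gamma t_0}V(y)+E\int_{t_0}^\theta e^{-\gamma t}\big[\nu Q'(R_t)-qB(y)-\gamma Q(R_t)\big]dt.$$

When $R_t=y$, the bracket equals $-r$ by (2.4). In general it is at least

$$-r-\big(2|\nu|B(y)+\gamma|p(y)|\big)|R_t-y|\ge-r-C|R_t-y|.$$

By (3.4), $Q(R_\theta)\le V(R_\theta)$, even if $R_\theta<0$. Sum over the sampling intervals, and use (4.1) and the boundedness of $V$. □

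PROOF OF THEOREM 2.1. Theorem 4.1 gives $v\ge V$. Theorem 2.2 shows that $v$ is at most any solution. Hence $v=V$, and (i)–(iii) follow. Under (F), the proof of Theorem 2.2 places the supremum in (2.6) between $v$ and $V$, which proves (iv). □

REMARK 4.2. Under (F), the convexity has a simple explanation. With the clock $du=dt/\xi$, formula (2.6) becomes

$$\frac{v(x)}x=\sup_{k(\cdot)}\int_0^\infty r_u\exp\Big(\int_0^u(\nu_z-\gamma\xi_z)\,dz\Big)du,\qquad \frac{d\xi}{du}=q+\nu\xi .$$

For a fixed control, $\xi_u$ is an increasing affine function of $x$. Thus $v(x)/x$ is a supremum of mixtures of decreasing exponentials.

4.1. *Dividend thresholds.* Consider a compact family of activities $a$ with profit rates $m_a$ and variances $s_a,q_a$, together with a dividend rate $c\in[0,M]$. Thus $\nu=m_a-c$ and $r=c$. The rate $M$ is optimal where $p\le1$, and the rate $0$ is optimal where $p\ge1$. Define

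$$g(x)=v(x)-x,\qquad G_a(x)=\frac{x^2(m_a-\gamma x)}{q_a+\gamma x^2},\qquad G=\max_aG_a.$$

PROPOSITION 4.3. *At a local maximum $x>0$ of $g$ we have $g(x)\le G(x)$. At a local minimum $x>0$ we have $g(x)\ge G(x)$.*

PROOF. With slope $1$ and second derivative $0$, the left-hand side of (2.4) equals

$$\max_a(\gamma+q_a/x^2)\big(G_a(x)-g(x)\big). \tag{4.2}$$

Under (G), the assertions follow from the sign of $v''$. Under (F), $v'(x-)\le v'(x+)$, because $U$ is convex. At a local maximum both derivatives therefore equal $1$, and (4.2) vanishes. At a local minimum, $1$ lies between them. The left-hand side of (2.4) is convex in the slope and vanishes at both derivatives, so (4.2) is nonpositive. □

THEOREM 4.4. *Suppose that, for some $b\ge0$, the function $G$ is positive and strictly increasing on $(0,b]$ and nonincreasing on $(b,\infty)$. Then the dividend rate $M\mathbf 1_{\{x\ge x_1\}}$ is optimal, where $x_1$ is the smallest maximizer of $g$ on $[0,\infty)$. The hypothesis holds for* (2.3), *for all values of the parameters.*

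PROOF. Note that $g(0)=0$ and $g(\infty)=-\infty$. It suffices to exclude points $0\le x'<x''<x'''$ with $g(x')\ge g(x'')<g(x''')$. Indeed, $g$ is then strictly increasing on $[0,x_1]$ and nonincreasing afterward.

Suppose such points exist. Choose a minimizer $y_2\in(x',x''')$ of $g$ on $[x',x''']$. Choose a maximizer $y_1<y_2$ of $g$ on $[0,y_2]$ and a maximizer $y_3>y_2$ of $g$ on $[y_2,\infty)$. By Proposition 4.3,

$$G(y_3)\ge g(y_3)>g(y_2)\ge G(y_2),$$

so $y_2<b$. If $y_1=0$, then $0\ge g(y_2)\ge G(y_2)>0$. If $y_1>0$, then $G(y_1)\ge g(y_1)\ge g(y_2)\ge G(y_2)$. Both are impossible.

Now take $m_a=a\mu-\delta$ and $q_a=a^2\eta^2$. If $\eta=0$, then $G=m_\beta/\gamma-x$, and we take $b=0$. If $\eta>0$, then $G_a'(x)$ has the sign of

$$2m_a-3\gamma x-\gamma^2x^3/q_a,$$

which increases in $a$ and decreases in $x$. For $m_\beta\le0$ we again take $b=0$. For $m_\beta>0$, let $b$ be the positive root of

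$$\gamma^2b^3+3\gamma q_\beta b=2m_\beta q_\beta. \tag{4.3}$$

Every $G_a$ is strictly decreasing on $[b,\infty)$, while $G_\beta$ is positive and strictly increasing on $(0,b]$.

Let $0<x\le b$, and suppose that $G(x)=G_a(x)$ with $a<\beta$. Differentiate the identity

$$m_a-q_aG_a/x^2=\gamma(x+G_a)$$

with respect to $a$. Since $\partial_aG_a\le0$, we get $a\mu\le2q_aG_a/x^2$. Differentiating it with respect to $x$ then gives

$$(\gamma+q_a/x^2)\,G_a'=2q_aG_a/x^3-\gamma\ge(a\mu-\gamma x)/x>0.$$

The last inequality holds because $G_a>0$ implies $a\mu\ge m_a>\gamma x$. Thus $G$ has a positive right derivative throughout $(0,b)$, as required. The same computation shows that the maximizing activity at $x=b$ is $\beta$. □

If $q_a\equiv0$, the hypothesis of Theorem 4.4 holds for every menu. In general it cannot be dropped.

EXAMPLE 4.5. Under (F), take two activities with $q_1<q_2$. Put

$$b_i=(2q_i/\gamma)^{1/3},\qquad m_i=\gamma(1+\tfrac32b_i),$$

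and let $M\ge\max_i(m_i+q_i/b_i)$. Each $G_i$ has maximum $1$, attained only at $b_i$. Activity $i$ with dividend rate $m_i+q_i/b_i$ keeps $\xi$ at $b_i$, so (2.6) gives $g(b_i)\ge1$. By Proposition 4.3, $g\le1$ everywhere. The same proposition shows that $g$ is not constant on $[b_1,b_2]$, since $G<1$ between these points. Hence the optimal feedback pays at rate $M$ at some level of the reserve and pays nothing at a higher level.

4.2. *Explicit solution.* We now consider (2.3) with $\sigma=0$. The optimal activity $a^*(x)$ maximizes $a\mu p(x)-a^2\eta^2B(x)$ over $[\alpha,\beta]$. Put

$$A(x)=\frac{\delta+\gamma x}\mu+\sqrt{\frac{(\delta+\gamma x)^2}{\mu^2}+\frac{\gamma x^2}{\eta^2}}.$$

THEOREM 4.6. *Let $\sigma=0$.*

(i) *If $\beta\mu\le\delta$, then $x_1=0$.*

(ii) *If $\beta\mu>\delta$, then $x_1\le b$, where $b$ is given by* (4.3). *For $0<x<x_1$,*

$$a^*(x)=\min\{\beta,\max\{\alpha,A(x)\}\},\qquad v(x)=\big(x_1+G(x_1)\big)\exp\Big(-\int_x^{x_1}\frac{dy}{y+G(y)}\Big). \tag{4.4}$$

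(iii) *If $\beta\mu>\delta$ and $M\ge M^*:=m_\beta+q_\beta/b$, then $x_1=b$, $a^*(b)=\beta$ and $v(b)=m_\beta/\gamma-b/2$.*

(iv) *In all cases, $a^*(x)=\alpha$ for all sufficiently large $x$.*

PROOF. If $x_1>0$, the proof of Proposition 4.3 shows that $v'(x_1)=1$ and $G(x_1)=g(x_1)>0$. This proves (i), since $G<0$ in that case.

On $(0,x_1)$ we have $p\ge1$, and (2.4) reads

$$\max_a(\gamma+q_a/x^2)\big[(x+G_a)p-v\big]=0.$$

Hence $v=(x+G)p$, and $a^*(x)$ maximizes $G_a(x)$. The derivative $\partial_aG_a$ has the sign of

$$-a^2+2a(\delta+\gamma x)/\mu+\gamma x^2/\eta^2,$$

whose positive root is $A(x)$. This gives (4.4). Moreover, $(\log p)'=-G'/(x+G)$ almost everywhere on $(0,x_1)$. If $x_1>b$, then $p$ would increase strictly to $1$ on $(b,x_1)$, contrary to $p\ge1$. This proves (ii).

If $M\ge M^*$, the constant control $a=\beta$, $c=M^*$ keeps $\xi$ at $b$. By (2.6),

$$v(b)\ge\frac{M^*}{\gamma+q_\beta/b^2}=b+G(b).$$

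Thus $x_1>0$ and $G(x_1)=g(x_1)\ge G(b)$, which forces $x_1=b$. Equation (4.3) gives $G(b)=m_\beta/\gamma-\frac32b$, and (iii) follows.

For (iv), note that $|\xi_t-x|\le Ct$ under every control when $x\ge1$. Use $q_a\ge q_\alpha$ for an upper bound in (2.6), and the control $a=\alpha$, $c=M$ for a lower bound. We get

$$M\int_0^{x/(2C)}e^{-\gamma t-q_\alpha t/(x-Ct)^2}dt\le v(x)\le M\int_0^\infty e^{-\gamma t-q_\alpha t/(x+Ct)^2}dt.$$

By dominated convergence, $v(x)=M/\gamma-Mq_\alpha/(\gamma x)^2+o(x^{-2})$.

For fixed $h>0$, inequality (3.4) now gives $ph-Bh^2\le o(x^{-2})$. Substituting $B=(v-xp)/x^2$, we obtain $\limsup x^2p\le hM/\gamma$. Since $h$ is arbitrary, $\limsup x^2p\le0$, and then $\liminf x^2B\ge M/\gamma$. Thus $\limsup p/B\le0$, and the maximizer is eventually $\alpha$. □

4.3. *Comparison with known laws.* Keep $\sigma=0$ and $\beta\mu>\delta$, and write $m=m_\beta$, $q=q_\beta$. By (4.3),

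$$b\sim(2mq/\gamma^2)^{1/3}\qquad\text{as }\gamma\to0.$$

Hence any fixed $M>m$ exceeds $M^*$ for small $\gamma$. For $M\ge M^*$, the optimal policy guarantees $x+m/\gamma-\frac32b$ at $x=b$. The next result shows that a loss of this order is not caused by the opponent's ability to adapt.

PROPOSITION 4.7. (i) *Every policy earns at most $x+m/\gamma+q/(4m)$ in every scenario.*

(ii) *Let $\alpha=\beta$. There is a compound Poisson model with uniformly distributed claims, mean $m$ and variance $q$, in which every policy earns less than $x+m/\gamma-b$.*

(iii) *Let $\alpha=\beta$, and fix $M>m$ and $x>0$. Then*

$$\lim_{\gamma\to0}\gamma v(x)=m\,\frac{mx}{q+mx}.$$

*On the other hand, for each $\ell\ge0$ there is a compound Poisson model with mean $m$ and variance $q$ in which the policy with threshold $\ell$ earns at most $Mz^2/q$, where $z=\max(x,\ell)+M+q/(M-m)$.*

PROOF. (i) Let $h=m/\gamma+q/(4m)$. At a finite bankruptcy time,

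$$-(R_\tau+h)\le|Z_\tau-Z_{\tau-}|-h\le(Z_\tau-Z_{\tau-})^2/(4h).$$

Itô's formula for $e^{-\gamma t}(R_t+h)$ therefore gives

$$J_x\le x+h+E\int_0^\tau e^{-\gamma t}\Big(m-\gamma h+\frac q{4h}\Big)dt\le x+h.$$

(ii) Let $H>0$ solve $\gamma^2H^3+\frac92\gamma qH=3mq$. Comparison with (4.3) shows that $H>b$. Put $h=m/\gamma-H$ and $\kappa=3q/H^3$. Then $\kappa(h-H/2)=\gamma$, so $h>0$. Let the claims have Lévy density $\kappa$ on $(0,H)$, which has variance $q$.

Let $w(x)=x+h$ for $x>0$ and $w=0$ otherwise. The discounted generator applied to $w$, plus the dividend rate, equals $\gamma(H-x)\le0$ for $x\ge H$. For $0<x<H$ it equals

$$(H-x)\big[\gamma-\kappa\big(h-\tfrac12(H-x)\big)\big]\le0.$$

Hence every policy earns at most $w(x)$.

(iii) By (4.4), for small $\gamma$ we have $v(x)=v(b)\Phi(x)/\Phi(b)$, where

$$\Phi(x)=x\,e^{\gamma x/m}(q+mx)^{-1-\gamma q/m^2}.$$

Since $\gamma v(b)\to m$ and $\Phi(b)\to1/m$, the limit follows.

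For the last assertion, take claims of constant size $z$ with intensity $q/z^2$. Between claims the reserve has drift $m+q/z-c$, and $m+q/z<M$. The reserve therefore never exceeds $\max(x,\ell)+M<z$. The first claim causes bankruptcy, and its expected time is $z^2/q$. □

The factor $mx/(q+mx)$ is the survival bound of Dubins and Savage [10]. For a single activity, the optimal threshold of the diffusion model is $O(\log(1/\gamma))$; see [2] and formula (3.52) in [7]. By Proposition 4.7(iii), that policy guarantees only $O(\log^2(1/\gamma))$, although a return of order $1/\gamma$ can be guaranteed.

Table 1 collects the main findings. The diffusion column is taken from [7], except for its last entry, which is Theorem 4.4.

TABLE 1
*The case of $\alpha<2\delta/\mu<\beta$ and large $M$*

| | Diffusion model ($\eta=0$) | Distribution-free model ($\sigma=0$) |
|---|---|---|
| Dividends | Rate $M$ above a threshold | Rate $M$ above $b$; see (4.3) |
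| Activity near bankruptcy | $2\delta/\mu$ | $2\delta/\mu$ |
| Activity below the threshold | Increases to $\beta$ | Increases to $\beta$; see (4.4) |
| Activity at large reserves | $\beta$ | $\alpha$ |
| Activity $\alpha$ ever used | No | Yes |
| Threshold feedback optimal for every menu | Yes | No; see Example 4.5 |

**5. Economic interpretation and conclusions.** A company that knows only two moments should plan for one event: a loss just large enough to ruin it. A larger loss uses up more variance without doing more harm. A smaller loss, or a windfall, does less harm per unit of variance. Theorem 2.1 shows that this remains true under optimal control, whatever the menu of decisions.

The hazard of this event is $q/x^2$. Each additional unit of reserve therefore buys much less safety than in the diffusion model, and a patient company holds far more cash. This caution is inexpensive. Starting from $b$, with $M\ge M^*$, a manager who knew the true law could improve on the guarantee by at most $\frac32b+q/(4m)$. This is a fraction of order $\gamma^{1/3}$ of the value. Relying on the diffusion threshold, in contrast, can forfeit almost all of it.

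The cap on dividends also acts differently. A company with a very large reserve cannot distribute additional profit for a long time, yet it still faces a small chance of a total loss. It therefore retreats to the least risky activity. Optimal risk rises and then falls with the reserve, and the minimal activity is never redundant.

The results have limits. The opponent observes the current decision. Thus $v$ is a lower bound for the optimal value under each fixed law, but we do not claim that it is the infimum of those values. The threshold is in closed form only when $\sigma=0$ and either $M\ge M^*$ or $\beta\mu\le\delta$; otherwise it is determined by (2.4). Finally, the convexity argument uses an infinite horizon and a menu that does not change over time.
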